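\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ks}{ks}
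\DeclareMathOperator{\trdeg}{trdeg}

\title{Frobenius algebras and the obstruction to locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a topological quantum field theory can be extended down
to a point, allowing as target any symmetric monoidal higher category that
is defined over $\Qb$ and depends functorially on the derived ground ring.
A complex commutative Frobenius algebra, with a suitable Frobenius form, has
such an extension if and only if the algebra is defined over $\Qb$. The
obstruction is a Kodaira--Spencer class among the local operators, and it
does not depend on the target. With 2-periodic coefficients it bounds the
number of moduli of a local theory by the dimension of its state space.
This gives a 14-dimensional Frobenius algebra with no extension over any
nonzero commutative dg ring. We also give explicit non-extendable theories
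over $\F_p$ for odd $p$. We then categorify the argument. Using the
cobordism hypothesis, we show that a framed theory of any dimension, or an
oriented or spin theory of odd dimension, extends to a point if and only if
it is defined over $\Qb$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to decide which topological quantum field
theories are local, in the sense that they extend down to a point. The
answer is arithmetic. In two dimensions it reads:
\begin{quote}
{\it A complex algebra that admits a commutative Frobenius structure comes
from a fully extended 2D TQFT, in some target, if and only if it is defined
over the algebraic numbers.}
\end{quote}
The word `target' will be explained in a moment.

A 2D TQFT is the same as a commutative Frobenius algebra~\cite{Abrams}.
Lauda~\cite{Lauda}, building on work of M\"uger~\cite{Muger} and
Street~\cite{Street}, proved that every Frobenius algebra is the composite
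of the two morphisms of an ambidextrous adjunction in a suitable
2-category. Geometry suggests which adjunction this ought to be. Cut a
circle into two arcs:
\[
 \emptyset \xrightarrow{\ \subset\ } \{+,-\} \xrightarrow{\ \supset\ }
 \emptyset .
\]
The arcs are adjoint on both sides, with discs and saddles as units and
counits. They are also the coevaluation and evaluation of a duality between
the points $+$ and $-$. To extend a theory to a point, in the sense of Baez
and Dolan~\cite{BD} and Lurie~\cite{Lurie}, one must find an ambijunction of
this special kind.

Whether this can be done depends on where one looks. In the usual
2-categories of linear categories only semisimple theories
extend~\cite{Tillmann,SP,Stefanich}. Derived targets contain many more.
Calabi--Yau dg categories give field theories~\cite{Costello,Lurie}, and
Carqueville and Montiel Montoya~\cite{CM} extended Landau--Ginzburg models,
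whose Jacobi algebras are rarely semisimple. They stress that extendability
is a question about the target. In three dimensions Freed, Scheimbauer and
Teleman~\cite{FST} made the Reshetikhin--Turaev theories local by enlarging
the 3-category of fusion categories. Universal targets for semisimple
theories, proposed by Hopkins, are being developed by these authors and by
Johnson-Freyd and Reutter; see~\cite[\S2.2]{Stehouwer}. One might hope that
a large enough derived target would accommodate every theory. We show that
none does.

The standard derived targets make sense over any commutative dg ring $R$
and are functorial in $R$. They contain the perfect $R$-modules, fully
faithfully, at the top level. We take these two properties as the
definition of a \emph{target}. The dg rings may be algebras over any fixed
field $k$; in the displayed statements of this introduction $k=\Qb$. Taking
$k=\C$ instead gives a statement with no arithmetic in it: a family of 2D
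TQFTs that extends in a target has generically constant underlying algebra.

The idea of the proof is simple. Apply a derivation of the ground field to
all the structure constants of a theory. The result is a first-order
deformation. If the theory is local, this deformation should be obtained by
integrating a local operator of cohomological degree two over the surface.
When there is no such operator, the deformation must be trivial, and a
theory that is constant along every derivation is defined over $\Qb$. What
makes the argument work for an arbitrary target is that duality expresses
the local operators entirely in terms of the top level.

If the coefficients are 2-periodic, as they are for Landau--Ginzburg models,
there are operators of degree two and families do exist. But the number of
their parameters is at most the dimension of the algebra, which is far fewer
than Frobenius algebras have. We deduce:
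\begin{quote}
{\it There is a 14-dimensional commutative Frobenius algebra that comes from
no fully extended theory, in any target, over any nonzero commutative dg
ring.}
\end{quote}
In particular it is not the Hochschild cohomology of any smooth and proper
$\Z/2$-graded dg category. The same class obstructs extension in
characteristic $p$, where no transcendental numbers are needed.

The argument categorifies. In Section~\ref{sec:higher} we prove:
\begin{quote}
{\it A framed TQFT of any dimension, or an oriented or spin TQFT of odd
dimension, extends to a point in some target if and only if it is defined
over the algebraic numbers.}
\end{quote}
The `only if' part in higher dimensions uses the cobordism hypothesis in the
form stated in~\cite{Lurie}, where the proof is given in outline. Nothing in
Section~\ref{sec:two} depends on it.

Several ideas are borrowed. That Hochschild cohomology controls deformations
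goes back to Gerstenhaber~\cite{Gerstenhaber}; for higher versions see
Francis~\cite{Francis}. The device of looping a deformation problem until it
becomes linear is taken from Lurie's treatment of deformations of
categories~\cite{DAGX}. Derivations are a classical tool for finding fields
of definition~\cite{Buium}. Our obstruction can be viewed as a form of
Ocneanu rigidity, and of the lifting theorem for fusion
categories~\cite{ENO}, with no semisimplicity and no choice of target. The
`if' parts of our theorems are formal. They enlarge the target by hand, in
the spirit of Khovanov's arc rings~\cite{Khovanov} and the extended
universal construction~\cite{DeRenzi}. The content lies in the `only if'
parts. We do not determine which theories over $\Qb$ extend in a
\emph{prescribed} target such as 2-periodic dg categories.

\section{Centres and Frobenius algebras}\label{sec:two}

\subsection{Preliminaries}

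For a commutative ring $k$, let $\CAlg_k$ be the $\infty$-category of
$E_\infty$-algebras over $k$. If $k$ contains $\Q$, these are commutative dg
algebras. For $R\in\CAlg_k$ we write $\Perf_R\subset\Mod_R$ for the perfect
modules. Grading is homological. For a field $K$ we regard the category
$\Vect_K$ of finite-dimensional vector spaces as the full subcategory of
$\Perf_K$ of objects in degree zero. We write $K[\beta^{\pm1}]$ for
$K\otimes_\Z\Z[\beta^{\pm1}]$, with $\beta$ of degree two.

If $\cC$ is a symmetric monoidal $(\infty,n)$-category, $\cC^{\sim}$ is its
space of objects and $\Omega\cC=\End_\cC(\one)$. A map of spaces is a
\emph{monomorphism} if it is the inclusion of a union of components. Size
issues are handled by enlarging the universe.

\begin{defn}\label{def:target}
Let $n\geq2$. An \emph{$n$-target over $k$} is a functor $\cT$ from
$\CAlg_k$ to symmetric monoidal $(\infty,n)$-categories, together with fully
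faithful symmetric monoidal functors $\Perf_R\to\Omega^{n-1}\cT(R)$, natural
in $R$.
\end{defn}

The Morita theory of $R$-algebras and the presentable $R$-linear stable
$\infty$-categories are 2-targets over $\Z$. The higher Morita categories of
$E_{n-1}$-algebras in $\Mod_R$~\cite{Haugseng} are $n$-targets over $\Z$. A
target over $k$ restricts to one over any $k$-algebra.

For a tangential structure $\theta\colon B\to BO(n)$, let $\Bord_n^\theta$
be the fully extended bordism category~\cite{Lurie,CS}, and put
$\Cob_n^\theta=\Omega^{n-1}\Bord_n^\theta$. A \emph{TQFT over $K$} is a
symmetric monoidal functor $Z_0\colon\Cob_n^\theta\to\Vect_K$. It factors
through the homotopy category, so this is Atiyah's notion. We say that $Z_0$
\emph{extends in $\cT$} if there is a symmetric monoidal functor
$Z\colon\Bord_n^\theta\to\cT(K)$ with $\Omega^{n-1}Z\simeq Z_0$.

In two dimensions we can forget the bordisms and keep only an adjunction.

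\begin{defn}
An object $X$ of a symmetric monoidal $(\infty,2)$-category $\cC$ is
\emph{smooth} if it is dualizable and its coevaluation
$c\colon\one\to X\otimes X^\vee$ has a right adjoint $c^R$. Its
\emph{centre} $z(X)$ is the monad $c^Rc$, regarded as an algebra in
$\Omega\cC$.
\end{defn}

Duals and coherent adjunctions are unique up to contractible
choice~\cite[\S4.6.1]{HA},~\cite{RV}. So the smooth objects form a union of
components of $\cC^\sim$, and $z$ is natural for symmetric monoidal
functors. Duality and adjunction give natural equivalences
\begin{equation}\label{eq:centre}
 \End(\id_X)\simeq\End(c)\simeq\Hom_{\Omega\cC}(\one,z(X)).
\end{equation}
The centre of a smooth dg category is therefore its Hochschild cohomology.
If $Z$ is an oriented fully extended 2D theory, then $Z(+)$ is smooth. Its
centre is $Z(S^1)$ with the pair of pants product, since the counit of the
adjunction between the two arcs is a saddle.

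\subsection{Kodaira--Spencer classes}

Let $F$ be a functor from $\CAlg_k$ to spaces, and fix $R\in\CAlg_k$ and
$x\in F(R)$. For an $R$-module $M$, let $R\oplus M$ be the trivial
square-zero extension, and put
\[
 D_F(M)=\text{the fibre over $x$ of }F(R\oplus M)\to F(R).
\]
This space is pointed by the image of $x$ under $R\to R\oplus M$. It is
functorial in $M$, and $D_F(0)$ is contractible. The pullback square
\begin{equation}\label{eq:square}
 R\oplus M\simeq R\times_{R\oplus M[1]}R
\end{equation}
thus gives a natural pointed map $D_F(M)\to\Omega D_F(M[1])$. Iterating, we
get
\[
 s^n\colon D_F(M)\to\Omega^nD_F(M[n]).
\]
These maps are also natural in the pair $(F,x)$.

A \emph{derivation} is a section $\delta\colon R\to R\oplus M$ of the
projection in $\CAlg_k$. Pushing $x$ forward along $\delta$ gives a point
$x^\delta\in D_F(M)$. We call $x^\delta$ \emph{trivial} if it lies in the
component of the base point.

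We shall compare $F$ with a functor $G$ of one of the following two kinds:
\begin{equation}\label{eq:G}
 G(S)=\mathrm{Alg}(\Perf_S)^\sim
 \qquad\text{or}\qquad
 G(S)=\mathrm{Fun}^\otimes(\Cob_n^\theta,\Perf_S)^\sim .
\end{equation}

\begin{lem}\label{lem:sep}
If $S=S_0\times_{S_{01}}S_1$ in $\CAlg_k$, then
$\Perf_S\to\Perf_{S_0}\times_{\Perf_{S_{01}}}\Perf_{S_1}$ is fully faithful.
For $G$ as in \eqref{eq:G} and any base point, the map
$s^n\colon D_G(M)\to\Omega^nD_G(M[n])$ is a monomorphism.
\end{lem}

\begin{proof}
Tensor products are exact, so every $S$-module is the pullback of its three
base changes. This gives the first claim. The constructions
$\mathrm{Alg}(-)$ and $\mathrm{Fun}^\otimes(\Cob_n^\theta,-)$ preserve
pullbacks and fully faithful functors. Hence
$G(S)\to G(S_0)\times_{G(S_{01})}G(S_1)$ is a monomorphism. Apply this
to~\eqref{eq:square} and take fibres over the base point of $G(R)$. We find
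that $D_G(M)\to\Omega D_G(M[1])$ is a monomorphism for every $M$. Looping
and composition preserve monomorphisms.
\end{proof}

\begin{prop}\label{prop:ks}
Let $u\colon F\to G$ be a natural transformation, with $G$ as in
\eqref{eq:G}, and let $\delta\colon R\to R\oplus M$ be a derivation. If the
class of $s^n(x^\delta)$ in $\pi_nD_F(M[n])$ vanishes, then $u(x)^\delta$ is
trivial.
\end{prop}

\begin{proof}
By naturality $s^n(u(x)^\delta)\simeq u(s^n(x^\delta))$, which lies in the
base component. By Lemma~\ref{lem:sep}, $s^n$ is injective on components for
$G$.
\end{proof}

Note that nothing has been assumed about $F$. We do not claim that
$x^\delta$ itself is trivial, and we need no gluing property of the target.

\begin{defn}
An $R$-module $A$ \emph{controls $(F,x)$ in degree $n$} if there are pointed
monomorphisms $\Omega^nD_F(N)\to\Omega^\infty(A\otimes_RN)$, natural in
$N\in\Mod_R$. The image of $s^n(x^\delta)$ is then the
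\emph{Kodaira--Spencer class}
\[
 \ks(\delta)\in\pi_{-n}(A\otimes_RM).
\]
\end{defn}

This class is natural in $M$. If it vanishes, Proposition~\ref{prop:ks}
applies.

We use two kinds of derivation. Let $K$ be a field over $k$, and let $R$ be
$K$ or $K[\beta^{\pm1}]$. First, any $\partial\in\Der_k(K)$ gives a ring map
$1+\varepsilon\partial\colon K\to K[\varepsilon]$, where
$\varepsilon^2=0$. This induces a derivation $R\to R\oplus R$, also called
$\partial$. Second, suppose that $k=\Z$ and that $K$ is perfect of
characteristic $p$. The Witt ring $W_2(K)$ is a square-zero extension of $K$
by $K$. So there is a derivation $w\colon K\to K\oplus K[1]$ whose pullback
against the zero derivation is $W_2(K)$~\cite[\S7.4.1]{HA}. It induces
$w\colon R\to R\oplus R[1]$, with pullback $R'$ equal to $W_2(K)$ or
$W_2(K)[\beta^{\pm1}]$.

\begin{prop}\label{prop:conseq}
Let $R$ be $K$ or $K[\beta^{\pm1}]$, let $A$ control $(F,x)$ in degree $n$,
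and let $u\colon F\to G$ be as in Proposition~\ref{prop:ks}.
\begin{enumerate}
\item[(a)] There is a $K$-subspace of $\Der_k(K)$, of codimension at most
$\dim_K\pi_{-n}A$, such that $u(x)^\partial$ is trivial for every $\partial$
in it.
\item[(b)] Suppose that $k=\Z$, that $K$ is perfect of characteristic $p$,
and that $\pi_{-n-1}A=0$. If the modules underlying $u(x)$ are free on
generators of degree zero, then $u(x)$ lifts to a point of $G(R')$ whose
underlying modules are also free on generators of degree zero.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A pair $(\partial_1,\partial_2)$ defines a derivation
$R\to R\oplus R^2$. Apply naturality of $\ks$ to the two projections
$R^2\to R$ and to the map $(a_1,a_2)\colon R^2\to R$, where $a_i\in K$. This
gives
\[
 \ks(a_1\partial_1+a_2\partial_2)=a_1\ks(\partial_1)+a_2\ks(\partial_2).
\]
So $\ks\colon\Der_k(K)\to\pi_{-n}A$ is linear, and we take its kernel.

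(b) The class $\ks(w)$ lies in $\pi_{-n-1}A=0$, so $u(x)^w$ is trivial. A
trivialization glues two copies of $u(x)$ to an algebra, or a functor, with
values in $\Perf_R\times_{\Perf_{R\oplus R[1]}}\Perf_R$. Each underlying
object is a pair of free modules, glued by an invertible matrix over
$\pi_0(R\oplus R[1])=K$. After a change of basis in one copy, the matrix is
the identity. So the object comes from a free $R'$-module. By
Lemma~\ref{lem:sep}, the whole structure comes from $\Perf_{R'}$.
\end{proof}

\subsection{Fields of definition}

In this subsection $k\subset K$ are algebraically closed fields of
characteristic zero. A \emph{tensor system} $t$ over $K$ consists of
countably many finite-dimensional vector spaces $V_i$ and countably many
tensors $t_j$. Each $t_j$ lies in a tensor product of finitely many of the
$V_i$ and their duals. An algebra is an example. We say that $t$ is
\emph{defined over} a subfield $L$ if, in suitable bases, all coordinates of
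all the $t_j$ lie in $L$. We say that $t$ is \emph{constant along}
$\partial\in\Der_k(K)$ if its base change along $1+\varepsilon\partial$ is
isomorphic to $t\otimes_KK[\varepsilon]$.

\begin{lem}\label{lem:descent}
Suppose that $t$ is constant along every member of a $K$-subspace
$\mathfrak d\subset\Der_k(K)$ of codimension at most $h<\infty$. Then $t$ is
defined over an algebraically closed field $L$ with $k\subset L\subset K$
and $\trdeg_kL\leq h$.
\end{lem}

\begin{proof}
Let $L$ be the field of elements killed by all of $\mathfrak d$. It is
algebraically closed, because the characteristic is zero. If
$a_0,\dots,a_h\in L$ were algebraically independent over $k$, then
evaluation on them would be a surjection $\Der_k(K)\to K^{h+1}$ killing
$\mathfrak d$. Hence $\trdeg_kL\leq h$.

Choose bases. The coordinates of $t_1,\dots,t_j$ form a point $z_j$ of an
affine space $\mathbb A_j$. Let $H_j$ be the product of the groups $GL(V_i)$
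for which $i\leq j$ or $V_i$ occurs in $t_1,\dots,t_j$. It acts on
$\mathbb A_j$ by formulas with integer coefficients. The ideal of the orbit
of $z_j$ is
\[
 I_j=\{f\in K[\mathbb A_j] : f(gz_j)=0\text{ identically in }g\in H_j\}.
\]
Let $f\in I_j$ and $\partial\in\mathfrak d$, and let $f^\partial$ be the
result of differentiating the coefficients of $f$. Applying
$1+\varepsilon\partial$ to the identity $f(gz_j)=0$ gives
\[
 (f+\varepsilon f^\partial)\bigl(g(z_j+\varepsilon\,\partial z_j)\bigr)=0.
\]
By hypothesis $z_j+\varepsilon\,\partial z_j=\gamma z_j$ for some
$\gamma\in H_j(K[\varepsilon])$. Replacing $g$ by $g\gamma^{-1}$, we find
that $f^\partial\in I_j$.

Now take the reduced echelon basis, with respect to monomials, of the
polynomials in $I_j$ of degree at most some bound. If $f$ belongs to this
basis, then $f^\partial$ lies in the same space and has zero coefficient at
every pivot. So $f^\partial=0$. Thus the closure of the orbit is defined
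over $L$. Its $L$-points are Zariski dense, and the orbit is open in it.
Hence the orbit contains an $L$-point $y_j$.

We can arrange inductively that $y_{j+1}$ projects to $y_j$. Indeed, the
projection of $y_{j+1}$ is conjugate to $y_j$ over $K$. By the
Nullstellensatz it is conjugate to $y_j$ over $L$, and we adjust $y_{j+1}$
accordingly. Finally, put $P_j=\{g\in H_j(K):gz_j=y_j\}$. These nonempty
sets form an inverse system. For $i\geq j$, the image of $P_i$ in $P_j$ is a
coset of a closed subgroup. The images therefore stabilize as $i$ grows, and
$\varprojlim P_j$ is nonempty by the Mittag-Leffler condition. An element of
the limit is the required change of bases.
\end{proof}

\subsection{Enlarging the target}

For the converse we must build a target. We do so by changing the top level
of the bordism category itself.

\begin{lem}\label{lem:basechange}
Let $\cC$ be a symmetric monoidal $(\infty,m)$-category, with $m\geq2$, and
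let $f\colon\Omega\cC\to\mathcal N$ be a functor of symmetric monoidal
$(\infty,m-1)$-categories. There are a symmetric monoidal functor
$\cC\to\cD$ and an equivalence $\Omega\cD\simeq\mathcal N$ under
$\Omega\cC$, both functorial in $(\mathcal N,f)$.
\end{lem}

\begin{proof}
Let $\cV$ be the cartesian closed $\infty$-category of
$(\infty,m-1)$-categories. Regard $\cC$ as a commutative monoid in Segal
objects of $\cV$, with space of objects $S$. Put $\mathcal E=\Omega\cC$, and
let $B\mathcal E$ and $B\mathcal N$ be the corresponding Segal objects with
one object. There are maps of commutative monoids
$\cC\leftarrow B\mathcal E\to B\mathcal N$. Form the levelwise geometric
realization of the bar construction,
\[
 \cD'=\bigl|\,\cC\times(B\mathcal E)^{\bullet}\times B\mathcal N\,\bigr| .
\]
Every term has space of objects $S$, and the simplicial maps are the
identity on $S$. We have
$\cV_{/S^{r+1}}\simeq\mathrm{Fun}(S^{r+1},\cV)$, and geometric realizations
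commute with finite products in $\cV$. It follows that $\cD'$ is again a
commutative monoid in Segal objects, and that
\[
 \Hom_{\cD'}(x,y)\simeq
 \bigl|\Hom_\cC(x,y)\times\mathcal E^\bullet\times\mathcal N\bigr| .
\]
In particular $\Omega\cD'\simeq
\mathcal E\otimes_{\mathcal E}\mathcal N\simeq\mathcal N$. Let $\cD$ be the
completion of $\cD'$. Completion preserves Hom objects and finite
products~\cite[\S5]{GH}, so $\cD$ has the required properties.
\end{proof}

\begin{prop}\label{prop:univ}
Let $k$ be a field and $\theta$ a tangential structure in dimension
$n\geq2$. There is an $n$-target $\cU$ over $k$ with the following property.
For every TQFT $Z_0$ over $k$ and every field $K\supset k$, the theory
$Z_0\otimes_kK$ extends in $\cU$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the coproduct, in symmetric monoidal
$(\infty,n)$-categories, of one copy of $\Bord_n^\theta$ for each
isomorphism class of TQFTs over $k$. This coproduct is a filtered colimit of
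finite products. So $\Omega^{n-1}\mathcal B$ is the corresponding coproduct
of copies of $\Cob_n^\theta$. The theories themselves then define a functor
\[
 \Omega^{n-1}\mathcal B\to\Vect_k\to\Perf_R ,
\]
natural in $R\in\CAlg_k$. Apply Lemma~\ref{lem:basechange} successively to
$\Omega^{n-2}\mathcal B,\dots,\Omega\mathcal B,\mathcal B$. We obtain
$\mathcal B\to\cU(R)$, natural in $R$, with
$\Omega^{n-1}\cU(R)\simeq\Perf_R$. For $R=K$, its restriction to the copy
indexed by $Z_0$ extends $Z_0\otimes_kK$.
\end{proof}

\subsection{Frobenius algebras and points}

Let $\cT$ be a 2-target over $k$. Let $F(S)\subset\cT(S)^\sim$ be the space
of smooth objects whose centre lies in $\Perf_S$. Taking centres is a
natural transformation $z\colon F\to\mathrm{Alg}(\Perf_{(-)})^\sim$.

\begin{lem}\label{lem:control}
For $X\in F(R)$, the module $z(X)$ controls $(F,X)$ in degree two.
\end{lem}

\begin{proof}
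Let $S$ be an $R$-algebra and $X_S$ the image of $X$ in $F(S)$. The double
loop space of $F(S)$ at $X_S$ is the union of the invertible components of
$\End(\id_{X_S})$. By~\eqref{eq:centre} and Definition~\ref{def:target},
\[
 \End(\id_{X_S})\simeq\Hom_{\Perf_S}(S,z(X)\otimes_RS)
 \simeq\Omega^\infty(z(X)\otimes_RS),
\]
naturally in $S$. The base point corresponds to the unit of $z(X)$. Take
$S=R\oplus N$ and pass to the fibre over the base point for $S=R$. This
gives a natural pointed monomorphism
$\Omega^2D_F(N)\to\Omega^\infty(z(X)\otimes_RN)$.
\end{proof}

\begin{thm}[The bound on moduli]\label{thm:bound}
Let $k\subset K$ be algebraically closed of characteristic zero, let $\cT$
be a 2-target over $k$, and let $R$ be $K$ or $K[\beta^{\pm1}]$. If
$X\in\cT(R)$ is smooth with centre in $\Perf_R$, then the $K$-algebra
$\pi_0z(X)$ is defined over an algebraically closed field $L\supset k$ with
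\[
 \trdeg_kL\leq\dim_K\pi_{-2}z(X).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:control} and Proposition~\ref{prop:conseq}(a),
$z(X)^\partial$ is trivial for all $\partial$ in a subspace of codimension
at most $\dim_K\pi_{-2}z(X)$. Base change along
$\partial\colon R\to R\oplus R$ is base change along
$1+\varepsilon\partial\colon K\to K[\varepsilon]$. The latter is flat, so it
commutes with $\pi_0$. Hence the algebra $\pi_0z(X)$ is constant along these
$\partial$. Apply Lemma~\ref{lem:descent}.
\end{proof}

\begin{thm}\label{thm:two}
Let $k\subset K$ be algebraically closed of characteristic zero. For a
finite-dimensional commutative $K$-algebra $A$ that admits a Frobenius form,
the following are equivalent:
\begin{enumerate}
\item[(i)] for some Frobenius form on $A$, the associated oriented 2D TQFT
extends in some 2-target over $k$;
\item[(ii)] $A$ is the centre of a smooth object of $\cT(K)$, for some
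2-target $\cT$ over $k$;
\item[(iii)] the algebra $A$ is defined over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
The value of an extension on a point shows that (i) implies (ii). Since $A$
lies in degree zero, (ii) implies (iii) by Theorem~\ref{thm:bound}. Suppose
that $A=A_0\otimes_kK$. The Frobenius forms are a nonempty Zariski open
subset of $A^*$, so one of them is defined over $k$.
Proposition~\ref{prop:univ} then gives (i).
\end{proof}

We now give examples. Let $f$ be a symmetric trilinear form on $V=K^m$. Put
\[
 A_f=K\cdot1\oplus V\oplus V^*\oplus K\omega,\qquad
 v\cdot v'=f(v,v',-),\qquad v\cdot\varphi=\varphi(v)\,\omega .
\]
All other products among the last three summands are zero. This is a
commutative Frobenius algebra of dimension $2m+2$. A Frobenius form is given
by the coefficient of $\omega$.

\begin{lem}\label{lem:cubic}
Suppose that the $\binom{m+2}{3}$ coefficients of $f$ are algebraically
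independent over $k$. If $A_f$ is defined over an algebraically closed field
$L$ with $k\subset L\subset K$, then $\trdeg_kL\geq\binom{m+2}{3}-m^2$.
\end{lem}

\begin{proof}
The condition $V\cdot V=V^*$ is Zariski open and holds for the Fermat form,
so it holds for $f$. Let $\mathfrak m$ be the radical of $A_f$. Then
$\mathfrak m/\mathfrak m^2=V$ and $\mathfrak m^3=K\omega$, and $f$ is the
multiplication $(\mathfrak m/\mathfrak m^2)^{\otimes3}\to\mathfrak m^3$. An
$L$-form of $A_f$ gives $L$-forms of these spaces and of this map. Absorbing
a scalar by a cube root, we get $f=f_0\circ g^{\otimes3}$ with $f_0$ defined
over $L$ and $g\in GL_m(K)$. So the coefficients of $f$ lie in the field
generated over $L$ by the $m^2$ entries of $g$.
\end{proof}

For $m=3$ the bound is $1$. So, by Theorem~\ref{thm:two}, a very general
8-dimensional algebra $A_f$ over $\C$ does not extend in any target over
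$\Qb$. Periodic coefficients make a real difference here. The Jacobi
algebras of plane cubics are of this type, and they are the Hochschild
cohomologies of categories of matrix factorizations~\cite{Dyckerhoff}. For
$m=6$ no choice of coefficients helps.

\begin{cor}\label{cor:fourteen}
Let $f$ be a symmetric trilinear form on $\C^6$ whose $56$ coefficients are
algebraically independent over $\Q$. Let $\cT$ be any 2-target over $\Qb$
and $R$ any nonzero commutative dg $\C$-algebra. Then no smooth object
$X\in\cT(R)$ has centre in $\Perf_R$ with
\[
 \pi_*z(X)\cong A_f\otimes_\C\pi_*R
\]
as graded $\pi_*R$-algebras. In particular, the 14-dimensional algebra $A_f$
is not the value on the circle of any fully extended oriented theory in
$\cT(R)$.
\end{cor}

\begin{proof}
Every nonzero rational $E_\infty$-ring maps to $K[\beta^{\pm1}]$ for some
algebraically closed field $K$. This is the height zero case
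of~\cite[Theorem~D]{BSY}. Choose such a map from $R$. On $\pi_0$ it embeds
$\C$ in $K$. Since $\Qb$ is ind-\'etale over $\Q$, the resulting
$\Qb$-algebra structure on $K[\beta^{\pm1}]$ is the one induced from $K$.

Suppose that $X$ exists. Its centre is a free $R$-module. So the base change
$X'$ of $X$ to $K[\beta^{\pm1}]$ has $\pi_0z(X')\cong A_f\otimes_\C K$ and
$\dim_K\pi_{-2}z(X')=14$. By Theorem~\ref{thm:bound}, this algebra is
defined over a field of transcendence degree at most $14$ over $\Qb$. By
Lemma~\ref{lem:cubic}, that degree is at least $56-36=20$.
\end{proof}

By the Lindemann--Weierstrass theorem one may take the coefficients
$e^{\sqrt q}$, where $q$ runs over the first $56$ primes. The gap grows
quickly. In dimension $d=2m+2$ the algebras $A_f$ have about $d^3/48$
moduli, and an extendable one has at most $d$.

\begin{cor}\label{cor:family}
Let $\cT$ be a 2-target over $\C$, and let $Y$ be an irreducible affine
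complex variety. Let $X\in\cT(\mathcal O(Y))$ be smooth, with centre a
finitely generated projective $\mathcal O(Y)$-module in degree zero. Then
the fibres of the algebra $z(X)$ over a dense open subset of $Y$ are all
isomorphic. Consequently, no 2-target over $\C$ extends every 2D TQFT over
every extension field of $\C$.
\end{cor}

\begin{proof}
Let $K$ be an algebraic closure of $\C(Y)$. By Theorem~\ref{thm:bound},
$z(X)\otimes K\cong A_0\otimes_\C K$ for a complex algebra $A_0$. Shrink $Y$
so that $z(X)$ is free. The set of points whose structure constants lie in
the orbit of those of $A_0$ is constructible and contains the generic point.
So it contains a dense open subset. For the last claim, apply
Theorem~\ref{thm:two} and Lemma~\ref{lem:cubic} to the generic $A_f$ with
$m=3$.
\end{proof}

Our last example is defined over a finite field. It uses an algebra that is
known not to lift modulo $p^2$, which goes back to Koblitz and
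Berthelot--Ogus; see~\cite{Zdanowicz}. For an odd prime $p$, let
\[
 Q=\F_p[x_1,\dots,x_6]/(x_1^p,\dots,x_6^p,\ x_1x_2+x_3x_4+x_5x_6),
 \qquad A_p=Q\oplus Q^*,
\]
where $Q^*$ is an ideal of square zero. Evaluating the second component at
$1$ makes $A_p$ a commutative Frobenius algebra.

\begin{cor}
Let $\cT$ be any 2-target over $\Z$, let $K$ be a perfect field of odd
characteristic $p$, and let $R$ be $K$ or $K[\beta^{\pm1}]$. Then no smooth
object $X\in\cT(R)$ has centre in $\Perf_R$ with
$\pi_*z(X)\cong A_p\otimes_{\F_p}\pi_*R$ as graded $\pi_*R$-algebras.
\end{cor}

\begin{proof}
Suppose that $X$ exists. Then $\pi_{-3}z(X)=0$. By Lemma~\ref{lem:control}
and Proposition~\ref{prop:conseq}(b), the algebra $A_p\otimes K$ lifts to an
associative $W_2(K)$-algebra $\tilde A$ that is free as a module.
Commutators in $\tilde A$ are divisible by $p$, so double commutators
vanish. The product $\frac12(ab+ba)$ is therefore associative, and we may
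assume that $\tilde A$ is commutative.

Lift the $x_i$ to $\tilde A$, and put $u=x_1x_2$, $v=x_3x_4$ and
$w=x_5x_6$. Each $x_i^p$ is divisible by $p$, so $u^p=v^p=w^p=0$. Also
$u+v\equiv-w$ modulo $p$, so $(u+v)^p=(-w)^p=0$. Thus $p\,P(u,v)=0$, where
$P$ is the integer polynomial $\bigl((u+v)^p-u^p-v^p\bigr)/p$. Since
$\tilde A$ is free, $P(u,v)$ vanishes in $Q\otimes K$.

Now grade $Q$ by $\Z^3$, with $\deg x_{2i-1}=e_i=-\deg x_{2i}$. The part of
degree zero is
\[
 \F_p[u,v,w]/(u^p,v^p,w^p,u+v+w)=\F_p[u,v]/(u^p,v^p).
\]
Here $P(u,v)\neq0$, because the coefficient of $u^{p-1}v$ is $1$. This is a
contradiction.
\end{proof}

\section{Categorification}\label{sec:higher}

We now pass to dimension $n\geq2$. The centre is replaced by the value of
the theory on the $(n-1)$-sphere, and the one adjunction
in~\eqref{eq:centre} is replaced by $n-1$ of them. We also want a conclusion
about the whole theory, and not only about its algebra of local operators.
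For this we use the cobordism hypothesis~\cite[Theorem~2.4.18]{Lurie} in the
following form.

\begin{quote}
{\it Let $\cC$ be a symmetric monoidal $(\infty,n)$-category. The space
$\cC^{\mathrm{fd},\sim}$ of fully dualizable objects carries a natural
action of $O(n)$. For $\theta\colon B\to BO(n)$, evaluation on points
identifies the space of symmetric monoidal functors $\Bord_n^\theta\to\cC$,
naturally in $\cC$, with the limit of the resulting $B$-indexed diagram of
copies of $\cC^{\mathrm{fd},\sim}$.}
\end{quote}

\subsection{Spheres and local operators}

Fix an $n$-target $\cT$ over $k$. Let $F^\theta(S)$ be the space of
symmetric monoidal functors $Z\colon\Bord_n^\theta\to\cT(S)$ such that
$\Omega^{n-1}Z$ takes values in $\Perf_S$. It is a union of components of
the space of all symmetric monoidal functors. Restriction is a natural
transformation
\[
 u\colon F^\theta\to\mathrm{Fun}^\otimes(\Cob_n^\theta,\Perf_{(-)})^\sim .
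\]
Put also $F^{\mathrm{pt}}(S)=\cT(S)^\sim$.

\begin{lem}\label{lem:sphere}
Let $Z\in F^\theta(R)$, and let $X$ be its value on a point. Then
$Z(S^{n-1})$ controls $(F^{\mathrm{pt}},X)$ in degree $n$, where $S^{n-1}$
has the $\theta$-structure that it inherits from the disc.
\end{lem}

\begin{proof}
In $\Bord_n^\theta$, let $d_1\colon\one\to\sigma_0$ be the coevaluation of
the point. For $1\leq j\leq n-1$, put $\sigma_j=d_j^Rd_j$, and let
$d_{j+1}\colon\one\to\sigma_j$ be the unit of the adjunction. Then
$\sigma_j$ is an object of $\Omega^j\Bord_n^\theta$. It is the sphere $S^j$,
and $d_{j+1}$ is the disc that it bounds.

Let $S$ be an $R$-algebra and $Z_S$ the base change of $Z$. Put
$E_1=\End(X_S)$, based at the identity. Let $E_{j+1}$ consist of the
endomorphisms of the base object of $E_j$, again based at the identity. We
claim that
\[
 E_j\simeq\Hom_{\Omega^{j-1}\cT(S)}(\one,Z_S(\sigma_{j-1}))
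 \qquad(1\leq j\leq n),
\]
with the base object corresponding to $Z_S(d_j)$. For $j=1$ this is duality.
If it holds for some $j<n$, then adjunction gives
\[
 E_{j+1}\simeq\End(Z_S(d_j))\simeq
 \Hom_{\Omega^j\cT(S)}(\one,Z_S(d_j^Rd_j)),
\]
and the identity corresponds to the unit $Z_S(d_{j+1})$. This proves the
claim. All these equivalences are built from cells in the image of $Z_S$, so
they are natural in $S$.

For $j=n$ we get $E_n\simeq\Omega^\infty(Z(S^{n-1})\otimes_RS)$. The
$n$-fold loop space of $F^{\mathrm{pt}}(S)$ at $X_S$ is the union of the
invertible components of $E_n$. Taking $S=R\oplus N$ and passing to fibres
completes the proof, as in Lemma~\ref{lem:control}.
\end{proof}

\subsection{Extension to a point}

Suppose that the homotopy groups of $B$ are countable. Then the homotopy
category of $\Cob_n^\theta$ is equivalent to a countable category. A TQFT is
therefore a tensor system. Its spaces are the state spaces, and its tensors
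are the maps assigned to bordisms together with the monoidal structure maps.
The same holds for a theory with values in graded vector spaces, if we treat
each graded piece as a separate space. Thus Lemma~\ref{lem:descent} applies
to field theories.

\begin{thm}[The extension theorem]\label{thm:main}
Let $k\subset K$ be algebraically closed fields of characteristic zero, and
let $n\geq2$. Let $\theta\colon B\to BO(n)$ be a tangential structure such
that $B$ is simply connected, has countable homotopy groups, and satisfies
$H^n(B;\Q)=0$. For a TQFT $Z_0\colon\Cob_n^\theta\to\Vect_K$, the following
are equivalent:
\begin{enumerate}
\item[(i)] $Z_0$ extends in some $n$-target over $k$;
\item[(ii)] $Z_0$ extends in the target $\cU$ of
Proposition~\ref{prop:univ};
\item[(iii)] $Z_0$ is defined over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:univ} shows that (iii) implies (ii), and (ii) clearly
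implies (i). Suppose that $Z\in F^\theta(K)$ extends $Z_0$, and put
$A=Z_0(S^{n-1})$.

Limits commute with fibres and loops. Moreover, for $n\geq1$ an $n$-fold
loop space does not change when we pass to a union of components containing
the base point. So the cobordism hypothesis gives
\[
 \Omega^nD_{F^\theta}(K[n])\simeq
 \lim_{b\in B}\,\Omega^nD_{F^{\mathrm{pt}}}(K[n]),
\]
where the term indexed by $b$ is based at the value of $Z$ on the point with
structure $b$. Since $B$ is connected, these base points are all equivalent.
By Lemma~\ref{lem:sphere}, each term is a nonempty union of components of
$\Omega^\infty(A[n])$. As $A$ lies in degree zero, this is the connected
Eilenberg--Mac\,Lane space $K(A,n)$, so each term is a pointed $K(A,n)$. The
diagram of pointed spaces is constant because $B$ is simply connected. Since
$A$ is a rational vector space, we conclude that
\[
 \pi_nD_{F^\theta}(K[n])\cong H^n(B;A)=0.
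\]
By Proposition~\ref{prop:ks}, $Z_0$ is constant along every
$\partial\in\Der_k(K)$. Lemma~\ref{lem:descent} with $h=0$ now gives (iii).
\end{proof}

The hypotheses on $\theta$ hold for framings in every dimension. They hold
for orientations and spin structures in odd dimensions, since the rational
cohomology of $BSO(n)$ is concentrated in even degrees. They also hold for
the $p_1$-structures of three-dimensional Chern--Simons theory. The
condition $H^n(B;\Q)=0$ cannot be dropped. The oriented 2D theory
$\Sigma\mapsto\lambda^{\chi(\Sigma)}$ extends in the Morita 2-category for
every $\lambda\neq0$.

For framed theories, the other results of Section~\ref{sec:two} categorify
as well.

\begin{thm}\label{thm:framed}
Let $\cT$ be an $n$-target over $k$, let $K$ be a field over $k$, and let
$Z\colon\Bord_n^{\mathrm{fr}}\to\cT(K)$ be a fully extended theory with
$\Omega^{n-1}Z$ taking values in $\Perf_K$.
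\begin{enumerate}
\item[(a)] If $k\subset K$ are algebraically closed of characteristic zero,
then the graded TQFT $\pi_*\Omega^{n-1}Z$ is defined over a field of
transcendence degree at most $\dim_K\pi_{-n}Z(S^{n-1})$ over $k$.
\item[(b)] If $k=\Z$, if $K$ is perfect of characteristic $p$, and if
$\Omega^{n-1}Z$ takes values in $\Vect_K$, then $\Omega^{n-1}Z$ lifts to a
TQFT with values in free $W_2(K)$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
For framings $B$ is a point. So the cobordism hypothesis says that
$F^{\mathrm{fr}}\to F^{\mathrm{pt}}$ is a monomorphism. By
Lemma~\ref{lem:sphere}, $Z(S^{n-1})$ controls $(F^{\mathrm{fr}},Z)$ in
degree $n$. Part (a) follows from Proposition~\ref{prop:conseq}(a) and
Lemma~\ref{lem:descent}, exactly as in Theorem~\ref{thm:bound}. Part (b) is
Proposition~\ref{prop:conseq}(b).
\end{proof}

\begin{cor}
Let $\theta$ be as in Theorem~\ref{thm:main}, and let $Z_0$ be a complex
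TQFT that extends in some target over $\Qb$. Then its invariants of closed
$n$-manifolds are algebraic numbers, and its representations of mapping
class groups are defined over $\Qb$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=\Qb$ and $K=\C$.
\end{proof}

\begin{cor}
Let $\theta$ be as in Theorem~\ref{thm:main}, let $\cT$ be an $n$-target
over $\C$, and let $Y$ be an irreducible affine complex variety. Let
$Z\colon\Bord_n^\theta\to\cT(\mathcal O(Y))$ be a family of fully extended
theories whose state spaces are vector bundles on $Y$. Then the invariant of
every closed $n$-manifold is constant on $Y$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=\C$ and with $K$ an algebraic closure
of $\C(Y)$. Each invariant is an element of $\mathcal O(Y)$ that lies in
$\C$.
\end{proof}

\end{document}
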